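# Gravitational-wave fronts from black hole emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Islam, Khanna and Liebling simulated the emission of a small black hole by a large one in point-particle perturbation theory. They concluded that the signal resembles a plunge waveform run backwards, and ascribed much of the difference to junk radiation. We treat the same problem analytically, for any subextremal spin and any smooth timelike trajectory, and find a component that a plunge does not have. The strain has steps and logarithmic spikes on the lensed light cone of the emission event, with amplitudes that we give explicitly. Its energy spectrum tends to a positive constant, about $1.38\mu^2$ for a secondary of mass $\mu$ on the simulated orbit. For a nonspinning primary we obtain the exact initial slope of every multipole and the large-$\ell$ waveform of the $(\ell,\ell)$ modes, which ring mainly against the direction of the orbit. Finally, we show that no choice of horizon data removes the front unless the field extends outside the causal future of the emission event.

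## I. Introduction

Gravitational-wave data can be searched for processes that general relativity excludes, provided that their signals are known well enough to build templates. One such process is the emission of a small black hole, the secondary, by a large one, the primary.

Islam, Khanna and Liebling [1] modeled it by reversing a plunging trajectory and solving the Teukolsky equation numerically for a nonspinning primary (see also Liebling's contribution to Ref. [2]). Late in the signal their low multipoles agree with the time-flipped plunge. Near the onset they found oscillations that grow more prominent with multipole order, and they judged these likely to be start-up artifacts. They proposed flipped merger waveforms as templates and left open the role of a possible precursor signal. We know of no analytic treatment of this waveform.

Earlier work in three areas bears on the problem. First, a plunging point mass sends infinite energy through the horizon [3,4], and Brito, Higuchi and Crispino traced this to its Coulomb field [5]. That divergence is hidden from distant observers. Second, an instantaneous decay in flat or cosmological spacetime produces a step in the strain and a flat spectrum [6,7]. Similarly, a particle created with its field concentrated on a line radiates the excess field away [8]. Third, black hole Green functions are singular on the whole light cone, with a fourfold cycle of singularity types first pointed out by Ori [9,10]. This was recently studied for the Teukolsky equation in Schwarzschild spacetime [11].

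Here we use these ideas to determine the leading singular part of the emission waveform in Kerr spacetime. It depends only on the position and velocity of the secondary at the horizon, and it is independent of how the source is switched on. Section II sets up the problem. Section III derives the front, its spectrum and its imprint on individual multipoles. Section IV shows that only a precursor can remove the front, and discusses templates and detection. We report no simulations.

## II. Analytical setup

We use $G=c=1$ and signature $(-+++)$. The primary has mass $M$ and spin parameter $|a|<M$, and the secondary has mass $\mu$. We write $\Delta=r^2-2Mr+a^2$, $\zeta=r-ia\cos\theta$ and $\Sigma=|\zeta|^2$. The outgoing coordinates $(u,r,\theta,\phi)$ are related to Boyer–Lindquist coordinates by $du=dt-(r^2+a^2)dr/\Delta$ and $d\phi=d\phi_{\rm BL}-a\,dr/\Delta$. They are regular on the past horizon $\mathcal H^-$, at $r=r_+$.

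A reversed plunge leaves $\mathcal H^-$ at $t=-\infty$, but at a finite value of $u$ and of proper time $\tau$. We call this event $p$ and set $u=\tau=0$ there. More generally, we allow any smooth timelike worldline $x(\tau)$ that starts at $p\in\mathcal H^-$ and stays at bounded $r$ for bounded $u$. Its four-velocity is $U$. For convenience we take $p$ off the axis.

### A. Field equation and source

The two Kinnersley vectors that enter the source are regular on $\mathcal H^-$:

$$
n=\frac{(r^2+a^2)\partial_u+a\partial_\phi-\frac12\Delta\partial_r}{\Sigma},\qquad
\bar m=\frac{\partial_\theta-ia\sin\theta\,\partial_u-i\csc\theta\,\partial_\phi}{\sqrt2\,\zeta}.
\tag{1}
$$

Teukolsky's equation [12] for $\Psi=\zeta^4\psi_4$, written as a wave equation as in Ref. [13], is

$$
\begin{aligned}
\mathcal O\Psi&\equiv\Big(\Box-4\Gamma\cdot\partial-\frac{4\cot^2\theta+2}{\Sigma}\Big)\Psi=f,\\
\Sigma\,\Gamma&=(r-M)\partial_r-(2r+ia\cos\theta)\partial_u+\frac{i\cos\theta}{\sin^2\theta}\partial_\phi .
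\end{aligned}
\tag{2}
$$

The source is $8\pi\zeta^4[(n\cdot\partial)^2T_{\bar m\bar m}-2(n\cdot\partial)(\bar m\cdot\partial)T_{n\bar m}+(\bar m\cdot\partial)^2T_{nn}+\dots]$. For a point mass it acts on a test function $\Phi$ as

$$
\int f\,\Phi\,dV=8\pi\mu\int_0^\infty d\tau\,\zeta^4\big[(X\cdot\partial)^2+\dots\big]\Phi,\qquad
X=(\bar m\cdot U)\,n-(n\cdot U)\,\bar m .
\tag{3}
$$

The omitted terms have smooth coefficients and at most one derivative, again along $n$ or $\bar m$.

The *emission waveform* is $h=\lim_{r\to\infty} r(h_+-ih_\times)$ for the retarded solution of Eq. (2). It vanishes at early times and obeys $\ddot h=-2\lim r\psi_4$. The opposite sign convention, used in Ref. [1], changes only the overall sign of $h$.

The equation for $\Psi/r^3$ has smooth coefficients in $(u,1/r,\theta,\phi)$ across both $\mathcal H^-$ and future null infinity $\mathscr I^+$. Its apparent singularities on the axis are the usual ones of spin-weighted fields. The gradient of $u-M^2/r$ is timelike for $r\ge r_+$, since $\Sigma$ times its squared norm is

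$$
a^2\sin^2\theta-2M^2(1+a^2/r^2)+M^4\Delta/r^4<0 .
$$

Any finite stretch of the waveform is therefore governed by a regular wave equation on a compact region.

A simulation starts at a finite time $t_0$. We model this by multiplying $T_{ab}$, or $f$, by a smooth switch $\chi(t-t_0)$ that rises from 0 to 1 over a finite interval. The functions

$$
n\cdot\partial t=\frac{r^2+a^2}{2\Sigma},\qquad \bar m\cdot\partial t=-\frac{ia\sin\theta}{\sqrt2\,\zeta}
$$

are smooth at $\mathcal H^-$. Hence the derivatives of $\chi$ in Eq. (3) stay bounded as $t_0\to-\infty$, and they tend to zero at each $\tau>0$. By dominated convergence the switched source tends to $f$. A smooth average of $h$ is the integral of the source against a smooth advanced solution of the adjoint equation, so the waveform also converges as a distribution. **Thus $h$ is the signal that remains when the start-up transient has been removed, whichever switch is used.**

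### B. Rays from the emission event

For a covector $k$, define

$$
K=-(r^2+a^2)k_u-ak_\phi,\qquad Q=k_\theta-i(a\sin\theta\,k_u+\csc\theta\,k_\phi),\qquad P=2K+\Delta k_r .
\tag{4}
$$

Then $n\cdot k=-P/2\Sigma$, $\bar m\cdot k=Q/(\sqrt2\zeta)$ and $\Sigma\,k^2=\Delta k_r^2+2Kk_r+|Q|^2$.

We normalize rays that reach $\mathscr I^+$ by $k_u=-1$, and let $\sigma$ be the parameter of the Hamiltonian $\frac12\Sigma k^2$. Hamilton's equations give $dr/d\sigma=K+\Delta k_r$ and

$$
\frac{dP}{d\sigma}=\big[2r+(r-M)k_r\big]P,\qquad
\frac{dQ}{d\sigma}=i\cos\theta\Big(a+\frac{k_\phi}{\sin^2\theta}\Big)Q .
$$

Comparison with Eq. (2) shows that

$$
\Sigma\,\Gamma\cdot k=\frac{d}{d\sigma}\ln(PQ).
\tag{5}
$$

The modulus $|Q|$ is conserved. We write $e^{i\beta}=Q_\infty/Q_p$ for the change in phase between $p$ and $\mathscr I^+$, defined by continuity when $Q=0$.

We label the null directions at $p$ by

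$$
z=\frac QK,\qquad y=\frac{Q_U-K_Uz}{\bar\zeta},
\tag{6}
$$

where $K_U>0$ and $Q_U$ are the functions (4) evaluated on $U$. Since $\Delta=0$ at $p$, the conditions $k^2=0$ and $U^2=-1$ give $k_r=-|Q|^2/2K$ and $U_r=-(\Sigma+|Q_U|^2)/2K_U$. Substitution yields

$$
k\cdot U=-\frac{K}{2K_U}\big(1+|y|^2\big),\qquad X\cdot k=-\frac{Ky}{\sqrt2\,\zeta^2}.
\tag{7}
$$

In the same way, two null vectors have $k\cdot k'=-KK'|z-z'|^2/2\Sigma$. In the rest frame of the secondary, one minus the cosine of the angle between them is therefore $2|y-y'|^2/[(1+|y|^2)(1+|y'|^2)]$. So $y$ is the stereographic coordinate on the secondary's sky, with the horizon generator $n$ at $y=\infty$. If $\vartheta$ is the angle from $n$ and $d\Omega_p$ is the solid angle in that frame,

$$
|y|=\cot\frac\vartheta2,\qquad d\Omega_p=\frac{4\,d^2y}{(1+|y|^2)^2}.
\tag{8}
$$

Finally, $(dr/d\sigma)^2=K^2-\Delta|Q|^2$ and $K-a\sin\theta\,{\rm Im}\,Q=-\Sigma k_u$. A ray therefore escapes exactly when it lies in the set

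$$
\mathcal E=\Big\{z:\ 1+\frac{r^2-r_+^2}{\Sigma_p}\big(1-a\sin\theta_p\,{\rm Im}\,z\big)>\sqrt{\Delta(r)}\,|z|\ \text{ for all }r>r_+\Big\}.
\tag{9}
$$

This set is convex and bounded, and it contains a neighborhood of $z=0$.

### C. Propagation of singularities

We use three standard facts. The first two hold for wave equations with smooth coefficients [14].

1. A retarded solution is singular only at the singular covectors of its source (the wave-front set), and along the null geodesics launched by those that are null.
2. Away from $p$, the retarded Green function is a Lagrangian distribution on the light cone. Its leading amplitude obeys the transport equation of geometric optics and gains a factor $-i\,{\rm sgn}\,\omega$ at each conjugate point, counted with multiplicity. If the Fourier transform of a source at $p$ has an expansion in homogeneous terms near the null cone, its leading term multiplies that amplitude. Each later term is smoother by one derivative.
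3. Consider a compactly supported WKB function associated with an embedded Lagrangian surface. At high frequency its squared $L^2$ norm tends to the integral of the squared amplitude over that surface, whether or not there are caustics [15].

## III. Results

### A. The front

Let $\Theta_0$ be the unit step, $\Theta_1(u)=-\pi^{-1}\ln|u|$ and $\Theta_{j+2}=-\Theta_j$. For $\omega\neq0$,

$$
\int\Theta_j(u)e^{i\omega u}du=(-i\,{\rm sgn}\,\omega)^j\,\frac{i}{\omega}.
$$

For an escaping ray, let $u_k$ be its arrival time and $j$ its number of conjugate points. Let $\mathcal M=|d\Omega_p/d\Omega|$ be its magnification, where $d\Omega$ is the solid angle at infinity.

**Result 1.** *The emission waveform is smooth except where the light cone of $p$ meets $\mathscr I^+$. Near any such point that is not on a caustic,*

$$
h=\sum_{\rm rays}2\mu\,y^2e^{2i\beta}\sqrt{\mathcal M}\;\Theta_j\big(u-u_k(\theta,\phi)\big)+\text{a continuous function}.
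\tag{10}
$$

*Each amplitude has modulus $2\mu\cot^2(\vartheta/2)\sqrt{\mathcal M}$. In contrast, a plunge with a smoothly switched source has a waveform that is smooth everywhere on $\mathscr I^+$.*

*Derivation.* Away from $p$, the source is singular only at covectors with $k\cdot U=0$. These are spacelike, so they do not propagate. This proves the statement about a plunge, which reaches the future horizon only at $u=+\infty$.

Now localize $f$ near $p$, and take $p$ as the coordinate origin. By Eq. (3), the Fourier transform of $f$ is an integral over $\tau\ge0$ of $e^{-ik\cdot x(\tau)}$ times a quadratic polynomial in $k$. Near the null cone $k\cdot U\neq0$, so the phase is never stationary. Repeated integration by parts gives an expansion in homogeneous endpoint terms. By Eq. (7), the first of these is

$$
\hat f_1(k)=8\pi i\mu\,\zeta^4\frac{(X\cdot k)^2}{k\cdot U}
=\frac{4\pi i\mu K^2y^2}{k\cdot U}
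=-8\pi i\mu\,K_UK\,\frac{y^2}{1+|y|^2}.
\tag{11}
$$

The transport equation for Eq. (2) is $2k\cdot\nabla A+(\nabla\cdot k)A-4(\Gamma\cdot k)A=0$. By Eq. (5), its solution is $A\propto(PQ)^2/D$. Here $D$ is the square root of the area of the ray bundle, normalized to equal the affine parameter near $p$.

We have $P=2K_p$ at $p$. At large $r$ we have $P\simeq2r^2$ and $D\,|k\cdot U|\simeq r/\sqrt{\mathcal M}$. The solution of $\mathcal OG=\delta_p$ therefore has the leading singularity

$$
G\simeq-\frac{r^3e^{2i\beta}\,|k\cdot U|\sqrt{\mathcal M}}{4\pi K_p^2}\;\Theta_j'(u-u_k).
$$

On the component with time dependence $e^{-i\omega u}$, the factor (11) equals $-i\omega\,4\pi\mu K_p^2y^2/|k\cdot U|$. Hence

$$
r\psi_4\simeq-\mu\,y^2e^{2i\beta}\sqrt{\mathcal M}\;\Theta_j''(u-u_k).
$$

All singular covectors on $\mathscr I^+$ have $k_u\ne0$, so integration in $u$ creates no new singularities. Integrating twice gives Eq. (10). ∎

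### B. The energy spectrum

For a real, smooth window $w(u)$ of compact support, the one-sided energy spectrum is

$$
\frac{dE_w}{d\omega}=\frac1{32\pi^2}\sum_\pm\int d\Omega\,\Big|\int du\;w\,\dot h\,e^{\pm i\omega u}\Big|^2 .
\tag{12}
$$

For a plunge or its time flip, Result 1 shows that this decays faster than any power of $\omega$.

**Result 2.** *For emission,*

$$
\lim_{\omega\to\infty}\frac{dE_w}{d\omega}=\frac{\mu^2}{4\pi^2}\int_{\mathcal E}w(u_k)^2\cot^4\frac\vartheta2\;d\Omega_p .
\tag{13}
$$

*As $w$ increases to 1, this limit increases to the finite, positive value*

$$
\mathcal P=\frac{\mu^2}{\pi^2}\int_{\mathcal E}\frac{|y|^4\,d^2y}{(1+|y|^2)^2}.
\tag{14}
$$

*Derivation.* By fact 2, the time Fourier transform of $w\dot h$ is a WKB function on the sphere. Its Lagrangian surface consists of the arrival data $(\theta,\phi,k_\theta,k_\phi)$ of the rays.

Two rays with the same arrival data are time translates of each other. Each crosses $\mathcal H^-$ only at $p$, so they coincide. The surface is therefore embedded, and fact 3 applies.

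By Eq. (10), the squared amplitude for either sign of the frequency is

$$
4\mu^2w^2|y|^4\mathcal M\,d\Omega=4\mu^2w^2|y|^4\,d\Omega_p .
$$

The right side is the density carried along the rays, and it is regular at caustics. Integrating it and using Eq. (8) gives Eqs. (13) and (14). ∎

For $a=0$ the integral is elementary. Let $E$ and $L$ be the specific energy and angular momentum at $p$. The escaping rays have impact parameter $b<b_c=3\sqrt3M$. By Eq. (6), they fill a disk in the $y$ plane of radius $R=3\sqrt3E/2$, centered at a distance $y_0=L/2M$ from the origin. In polar coordinates about its center,

$$
J(c)\equiv\int_{\mathcal E}\frac{d^2y}{c+|y|^2}=\pi\int_0^{R^2}\frac{ds}{\sqrt{(s+c-y_0^2)^2+4cy_0^2}} .
$$

The integral in Eq. (14) is $\pi R^2-2J(1)-J'(1)$. With $B=R^2+1-y_0^2$ and $S=\sqrt{B^2+4y_0^2}$, we find

$$
\mathcal P=\frac{\mu^2}{\pi}\left[R^2+\frac12-2\ln\frac{B+S}{2}+\frac{B-2}{2S}\right].
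\tag{15}
$$

The geodesic of Ref. [1] has $E=1$ and $L\to4M$, which gives $\mathcal P\approx1.38\mu^2$. Radial emission with $E=1$ gives $\mathcal P\approx1.12\mu^2$.

### C. The onset of each multipole

For the rest of this section $a=0$. The worldline is equatorial and starts at $\phi=0$ with $L>0$. We expand $h=\sum h_{\ell m}\,{}_{-2}Y_{\ell m}$, choosing signs so that ${}_{-2}Y_{\ell\ell}(\pi/2,0)>0$. A mode that follows the orbit varies as $e^{-im\phi(u)}$, so its phase decreases when $m>0$.

**Result 3.** *Every $h_{\ell m}$ vanishes for $u<0$, is continuous at $u=0$, and starts with the slope*

$$
\dot h_{\ell m}(0^+)=-\frac{4\pi\mu EL^2}{M(L^2+4M^2)}\;{}_{-2}Y_{\ell m}(\pi/2,0).
\tag{16}
$$

*Every $(\ell,\ell)$ mode starts by rotating against the orbit:*

$$
\frac{d}{du}\arg h_{\ell\ell}\Big|_{0^+}=\frac{2E}{L}\left(1+\frac{2\ell M^2}{L^2+4M^2}\right)>0 .
\tag{17}
$$

*Derivation.* A multipole of Eq. (2) satisfies

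$$
\Delta^2\partial_r\big(\Delta^{-1}\partial_r\Psi_{\ell m}\big)-2r^5\partial_u\partial_r\big(\Psi_{\ell m}/r^3\big)-(\ell-1)(\ell+2)\Psi_{\ell m}=r^2f_{\ell m}.
$$

This is a wave equation in two dimensions with real coefficients. The response of $\Psi_{\ell m}/r^3$ at $\mathscr I^+$ to a unit source at $(u',r')$ is $\Theta_0(u-u')\,g(u-u',r')$, with $g$ real and smooth. The mixed derivative fixes $g(0,r')=-1/(2r'^5)$.

Write $\bar Y$ for the conjugate of ${}_{-2}Y_{\ell m}$, and put $\Phi=\bar Y\Theta_0\,g$ in Eq. (3). The spin coefficients are real, and the angular ones vanish on the equator. We obtain

$$
\ddot h_{\ell m}=8\pi\mu\int\frac{d\tau}{r}\Big\{(\bar m\cdot U)^2\bar Y\,(\delta'+c\,\delta)+2(\bar m\cdot U)(n\cdot U)(\bar m\cdot\partial\bar Y)\,\delta+C\,\Theta_0\Big\}.
$$

The distributions have argument $u-u(\tau)$. The coefficients $c$ and $C$ are smooth, and $c$ is real.

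At $p$ we have

$$
\bar m\cdot U=-\frac{iL}{2\sqrt2M},\qquad n\cdot U=-E,\qquad
\frac{du}{d\tau}=\frac{L^2+4M^2}{8M^2E},\qquad \frac{d\phi}{du}=\frac{2EL}{L^2+4M^2}.
$$

Integrate once in $u$. The $\delta'$ term gives $8\pi\mu(\bar m\cdot U)^2\bar Y/(r\,du/d\tau)$, evaluated on the worldline, and the other terms are $O(u)$. This proves Eq. (16).

For $m=\ell$ we have $\bar Y\propto\sin^{\ell-2}\theta\,(1+\cos\theta)^2e^{-i\ell\phi}$. On the equator this gives $\bar m\cdot\partial\bar Y=-(\ell+2)\bar Y/(\sqrt2r)$. At relative order $u$, only the factor $e^{-i\ell\phi(u)}$ and the cross term have imaginary parts. Hence

$$
\arg\frac{\dot h_{\ell\ell}(u)}{\dot h_{\ell\ell}(0^+)}=\left[\frac{2E(\ell+2)}{L}-\frac{2\ell EL}{L^2+4M^2}\right]u+O(u^2).
$$

A second integration halves this rate and gives Eq. (17). ∎

For $E=1$ and $L=4M$, the $(2,2)$ mode starts with slope $-2\sqrt{\pi/5}\,\mu/M$ and phase velocity $+3/(5M)$. The later, nearly circular motion at $r=4M$ drives a phase velocity of $-1/(4M)$.

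This calculation did not use Result 1, so it checks the normalization of Eq. (10). Just after onset the front bounds a cap of solid angle $\pi u/M$, and Eq. (10) gives a step of $-4\mu EL^2/(L^2+4M^2)$ across it. The product of the two reproduces Eq. (16).

### D. Ringing of the higher modes

A ray with impact parameter $b$ sweeps out an angle $\gamma(b)$ and arrives at time $u(b)$, where

$$
\gamma(b)=\int_{2M}^\infty\frac{b\,dr}{r^2\sqrt{1-b^2(r-2M)/r^3}},\qquad u(b)=\int_0^b \tilde b\,\gamma'(\tilde b)\,d\tilde b .
\tag{18}
$$

Both functions increase from 0 to $\infty$ on $0\le b<b_c$. Each time $u>0$ therefore selects one value of $b$.

**Result 4.** *Fix $u>0$ with $\sin\gamma\neq0$. As $\ell\to\infty$,*

$$
h_{\ell\ell}(u)=\frac{2\mu E}{\pi^{1/4}M\,\ell^{5/4}}\sqrt{\frac{b}{\gamma'(b)}}\,\Big[F_+e^{-i\varphi}+F_-e^{i\varphi}+o(1)\Big],
\tag{19}
$$

*where*

$$
\varphi=\Big(\ell+\frac12\Big)\gamma+\frac\pi4,\qquad F_\pm=\frac{(L\mp Eb)^2}{(L\mp Eb)^2+4M^2}.
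$$

*The modes of a flipped plunge instead decrease faster than any power of $\ell$.*

*Derivation.* Let $\psi$ be the azimuth of a ray about the radial direction at $p$. Then $d^2y=(E/2M)^2b\,db\,d\psi$ and $d\Omega=|\sin\gamma|\,\gamma'\,db\,d\psi$, so

$$
\mathcal M=\frac{E^2b}{M^2(1+|y|^2)^2\,\gamma'\,|\sin\gamma|}.
$$

The angle swept out up to any radius increases with $b$. Conjugate points therefore occur only when that angle passes a multiple of $\pi$, and $j=\lfloor\gamma/\pi\rfloor$. The prograde and retrograde equatorial rays have $\beta=0$ and $y^2=-(L\mp Eb)^2/4M^2$.

At time $u$ the front is a circle on the sky. In terms of the latitude $\lambda=\pi/2-\theta$, it is $\cos\lambda\cos\phi=\cos\gamma$. Near the equator it lies at $\phi=\pm\phi_f$, with $\phi_f=\gamma-\frac12\lambda^2\cot\gamma+O(\lambda^4)$. The harmonic concentrates in the band $\lambda=O(\ell^{-1/2})$, where

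$$
{}_{-2}Y_{\ell\ell}\simeq2^{-1/2}\pi^{-3/4}\ell^{1/4}e^{-\ell\lambda^2/2}e^{i\ell\phi}.
$$

We project Eq. (10) on this harmonic. At the prograde crossing, the $\phi$ integral of $\Theta_j$ gives $i(-i)^je^{-i\ell\phi_f}/\ell$. The smoother terms contribute $O(\ell^{-2})$, uniformly near the equator. The remaining integral is

$$
\int d\lambda\,e^{-\ell\lambda^2(1-i\cot\gamma)/2}=\sqrt{\frac{2\pi|\sin\gamma|}{\ell}}\;e^{-i(\gamma-j\pi-\pi/2)/2}.
$$

In the product, the factors $|\sin\gamma|$ and the dependence on $j$ cancel, leaving the $F_+$ term. The retrograde crossing gives the complex conjugate integrals, and hence the $F_-$ term. The last statement follows because the plunge waveform is smooth. ∎

As $b\to b_c$, Eq. (18) gives $\gamma=-\ln(1-b/b_c)+{\rm const}+o(1)$, $\gamma'\sim1/(b_c-b)$ and $u=b_c\gamma+{\rm const}+o(1)$. The two terms of Eq. (19) then become damped sinusoids with frequencies

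$$
\omega=\frac{\pm(\ell+\frac12)-\frac i2}{3\sqrt3\,M}.
$$

These are the fundamental quasinormal frequencies in the eikonal limit [16]. Since $F_->F_+$, the counter-rotating term is always the larger. For $E=1$ and $L=4M$, the late-time ratio is $F_-/F_+\approx3.6$.

## IV. Implications

### A. Precursors

The retarded solution assumes that nothing but the secondary leaves the horizon. An emission mechanism might also release waves, and one could hope that these cancel the front. We call a solution *precursor-free* if it vanishes outside the causal future $J^+(p)$.

**Result 5.** *Let $\tilde\Psi$ be a precursor-free distribution that solves Eq. (2) for $r>r_+$, up to and including $\mathscr I^+$. No equation is imposed on the horizon. If $w$ is nonzero at the arrival time of some escaping ray, the waveform of $\tilde\Psi$ satisfies*

$$
\int_1^\infty\frac{dE_w}{d\omega}\,\frac{d\omega}{\omega}=\infty .
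\tag{20}
$$

*In particular, its spectrum cannot decay as any negative power of $\omega$, and the radiated energy is infinite.*

*Derivation.* The set $J^+(p)$ meets $\mathcal H^-$ only in the half generator that starts at $p$. So $\mathcal O\tilde\Psi-f$ is supported on that curve. Near it we use the coordinates $\rho=r-r_+$, $u$ and $\xi=(\xi^1,\xi^2)$, where $\xi$ is constant along the generators and vanishes at $p$. On a bounded range of $u$, the extra source is a finite sum of derivatives of $\delta(\rho)\delta^2(\xi)$, with coefficients that are distributions in $u$.

We first remove the derivatives of $\delta(\rho)$. For any distribution $e(u,\xi)$ and any $l\ge1$, Eq. (2) gives

$$
\Sigma\,\mathcal O\big[\delta^{(l-1)}(\rho)\,e\big]=\delta^{(l)}(\rho)\big[-2(r_+^2+a^2)\partial_u+c_l\big]e+\text{lower derivatives of }\delta(\rho),
$$

where $c_l$ is a constant. We solve this first-order equation from the past to cancel the highest derivative, and then repeat. These subtractions change $\tilde\Psi$ only on the generator. The total source becomes $f+\delta(\rho)g_0$, where $g_0$ is a finite sum of $\xi$ derivatives of $\delta^2(\xi)$. After a cutoff near $p$, the Fourier transform $\hat g_0(\eta_u,\eta_\xi)$ is a polynomial in $\eta_\xi$ of some fixed degree $N$.

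Next fix an escaping ray with $w(u_k)\ne0$. Nearby null covectors at $p$ are determined by their tangential parts $\eta$, because $k_r=-|Q|^2/2K$. Define $f_0(u,\xi)$ by $\hat f_0(\eta)=\hat f_1(k(\eta))$ for large $\eta$ in a cone around this ray, with a smooth cutoff elsewhere. The sources $f$ and $\delta(\rho)f_0$ have the same leading term on these null covectors. By fact 2, their waveforms differ there by a term one derivative smoother than Eq. (10). Such a term lies in the Sobolev space $H^{1/2}$.

The ray is transverse to every surface of constant $1/r$, including $\mathcal H^-$ and $\mathscr I^+$. Near its covectors, the wave operator therefore factors into an elliptic operator of order one and a first-order evolution operator in $1/r$. That evolution preserves Sobolev order in both directions [14]. Including the two integrations in $u$, the strain produced by a source $\delta(\rho)d$ is in $H^{s+3}$ at the arrival covector if and only if $d$ is in $H^s$ at the initial one.

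Suppose that the integral (20) were finite. The strain would then be in $H^{1/2}$ at the arrival covector, so $f_0+g_0$ would be in $H^{-5/2}$ at the initial one. On a sufficiently narrow cone we would have

$$
\int_{|\eta|>1}|\eta|^{-5}\,\big|\hat f_0+\hat g_0\big|^2\,d^3\eta<\infty .
\tag{21}
$$

Now $K$ is a constant multiple of $\eta_u$, and $y$ is an invertible affine function of $\eta_\xi/\eta_u$. By Eq. (11), $\hat f_0\propto\eta_u\,y^2/(1+|y|^2)$.

The function $y^2/(1+|y|^2)$ is real analytic, bounded and nonconstant, so it is not a polynomial on any disk. Its $L^2$ distance on a small disk from the polynomials of degree at most $N$ is therefore positive. Consequently

$$
\int|\hat f_0+\hat g_0|^2\,d^2\eta_\xi\ \ge\ c\,\eta_u^4
$$

for some $c>0$ and all large $|\eta_u|$. The integral (21) is then bounded below by a multiple of $\int^\infty d\eta_u/\eta_u$, which is a contradiction. ∎

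The hypothesis on the support cannot be dropped. If the worldline is continued behind $\mathcal H^-$ and switched on smoothly there, fact 1 gives a smooth waveform. The field of the secondary then crosses the horizon outside $J^+(p)$, as it would for a body that already existed inside a white hole. Physically, the front is the radiation produced when the secondary has to build its Coulomb field from a single event.

### B. Waveform models

None of our derivations uses the geodesic equation. They apply to the reversed radiation-reaction orbits of Ref. [1], and to emission followed by absorption, whenever the trajectory is smooth and timelike. Absorption adds no second front, because it occurs at $u=+\infty$.

The template of Ref. [1] is a plunge waveform that is cut at merger and then flipped. It is smooth away from the cut, whereas rays near the boundary of $\mathcal E$ keep arriving at arbitrarily late times. By Result 5, it is not the waveform of any precursor-free solution. This does not conflict with the good agreement found in Ref. [1] for low multipoles at late times.

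Equations (16), (17) and (19) contain no adjustable parameters, so they can serve as tests of a Teukolsky code and as constraints on templates. They also show that the oscillations of the higher modes cannot all be junk radiation.

We have established the ringing only asymptotically in $\ell$. If it is extrapolated to $\ell=2$, the counter-rotating term beats against the orbital signal with a period of order $10M$ and decays on a similar time scale. This is compatible with the duration of $30M$ to $50M$ reported in Ref. [1]. We cannot say what fraction of the oscillation in those particular runs is numerical.

### C. Detection

Consider a nonspinning primary and an observer at an angle $0<\alpha<\pi$ from the emission point. The observer receives the rays with $\gamma=\alpha,\ 2\pi-\alpha,\ 2\pi+\alpha,\dots$, which have $j=0,1,2,\dots$. By Eq. (10), the reverse chirp is accompanied by a train of alternating steps and logarithmic spikes. For generic directions, the delay between arrivals $j$ and $j+2$ tends to $2\pi b_c\approx32.6M$, and the ratio of their signals tends to $-e^{-\pi}$. In a spectrogram these arrivals are broadband vertical lines, whose spacing measures the mass of the primary.

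The infinite total energy belongs to the point-particle model. We expect the size of the secondary, or the duration of the emission, to cut off the plateau at some frequency $\omega_c$. The front would then carry an energy of order $\mathcal P\omega_c$. For $M\omega_c\gg1$ this exceeds the energy of order $\mu^2/M$ radiated in a plunge. This last estimate is heuristic, since $\omega_c$ depends on physics outside the model.

## V. Concluding remarks

In point-particle perturbation theory, black hole emission is not a plunge waveform run backwards. The emission event launches a front along its own light cone, with amplitude $2\mu\cot^2(\vartheta/2)\sqrt{\mathcal M}$ and a flat high-frequency spectrum. This holds for every subextremal spin and every smooth timelike trajectory, and only a precursor can remove the front. For a nonspinning primary, the $(\ell,\ell)$ modes start by counter-rotating, and at large $\ell$ they are dominated by counter-rotating ringing.

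Two problems remain. The quasinormal amplitudes at small $\ell$ require a numerical calculation, and the frequency at which the plateau ends requires a model of the emission itself.
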